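\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{A pairing technique for scheduling\\ on a machine with varying speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Megow and Verschae proved that minimizing the total weighted completion time on a machine of given varying speed admits an efficient PTAS. We give a short, self-contained proof of their theorem. After rounding the weights, we merge jobs of equal weight in pairs until only $\OO(1/\eps)$ jobs of each weight remain. One charging argument bounds the loss from all merges, and the classical dynamic program over job sets then needs only linearly many states for fixed $\eps$. The resulting scheme is also faster: it takes $\OO(n\log n)+2^{\OO(\log^2(1/\eps)/\eps)}\,n$ steps, whatever the magnitude of the weights.
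\end{abstract}

\paragraph{Key words:} scheduling, varying speed, generalized cost functions, approximation schemes, package-merge

\section{Introduction}

A machine that slows down, speeds up, or stops for a while can be described by the time $f(v)$ that it needs for its first $v$ units of work. Minimizing $\sum_j w_jC_j$ on such a machine is therefore the problem $1||\sum_j w_jf(C_j)$ with a non-decreasing function~$f$. Since $f$ may jump anywhere, an approximation algorithm cannot afford even a small error in the work volumes. Small relative errors in the weights, however, are harmless.

Megow and Verschae~\cite{MV} turned this asymmetry into an efficient PTAS by building schedules along the weight axis. This paper gives a shorter route to their theorem. We first simplify the \emph{instance}, so that only a constant number of jobs have roughly the same weight. After that, very little needs to be proved about the structure of good schedules.

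\subsection*{Previous work}

The problem is strongly NP-hard, even with only two different speeds~\cite{HJ}. Epstein et al.~\cite{ELM} gave a $(4+\eps)$-approximation that does not look at the speeds, and Stiller and Wiese~\cite{SW} gave an efficient PTAS for non-decreasing speeds.

For arbitrary speeds, the only proof of an efficient PTAS that we know of is that of Megow and Verschae~\cite{MV}, which adapts techniques of Afrati et al.~\cite{Afrati}. It cuts the weight axis into intervals and creates idle weight by two stretching operations. Jobs are classified as light or heavy relative to their position. The light ones are scheduled by a preemptive Smith rule, and the preemptions are then repaired. Next, every job receives a release-weight and a deadline-weight, and light jobs are grouped. This leads to a dynamic program with running time $2^{\OO(\log^3(1/\eps)/\eps^2)}\,n\log\sum_j w_j$. For the related incremental knapsack problem, Aouad and Segev~\cite{AS} obtain a PTAS by counting the items taken from each rounded class and pruning the count vectors; their exponent of $n$ depends on $\eps$.

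Several of our ingredients are borrowed. From~\cite{MV} we keep the principle of perturbing only weights, the exchange argument for jobs of equal weight, and the plan of running a dynamic program over a small, speed-independent family of job sets. Our Lemma~\ref{lm:order} plays the role of the deadline-weights there. Schedules are compared through their remaining weight, as in~\cite{ELM}. The dynamic program is that of Held and Karp~\cite{HK}, with precedence constraints as in Schrage and Baker~\cite{SB}. Pairing sorted items of equal size into items of twice the size is the basic step of the package-merge algorithm of Larmore and Hirschberg~\cite{LH}. The rounding grid that supports such merges was used for makespan minimization by Berndt et al.~\cite{BDJR}.

\subsection*{Our results}

We reprove the main theorem of~\cite{MV} in full generality: there is a deterministic efficient PTAS for every speed function given by an oracle (Theorem~\ref{thm:main}). The proof relies on no outside result.

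The new step is Lemma~\ref{lm:pairing}. We run package-merge on the weights, but leave about $k=\Theta(1/\eps)$ jobs of each weight unpaired, namely those of largest volume. At any moment, a suitably sorted schedule is in the middle of at most one pair of jobs of weight~$a$. If it is, then $k$ unpaired jobs of weight $a$ are still waiting, and they pay for the error~$a$. These jobs take no part in later merges, so each pays only once, however many rounds there are.

This argument treats all jobs alike and uses only permutations. It needs no idle weight, stretching, light and heavy jobs, Smith's rule, preemptive schedules, or release-weights. It also lowers the exponent in the running time from $\OO(\log^3(1/\eps)/\eps^2)$ to $\OO(\log^2(1/\eps)/\eps)$ and removes the factor $\log\sum_jw_j$.

\section{Model, definitions, and preliminaries}

\subsection{Problem definition}

An instance consists of a set $J$ of $n$ jobs with rational work volumes $v_j\ge0$ and weights $w_j\ge0$, and an oracle for a non-decreasing function $f\ge 0$. For a machine with speed function $s$, this function is $f(v)=\inf\{b>0:\int_0^b s(t)\,dt\ge v\}$. Neither preemption nor idling helps, so a \emph{schedule} is a permutation $\pi$ of $J$, and
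\[
 C_j(\pi)=f\Big(\sum_{i\le_\pi j}v_i\Big),\qquad \cost(\pi)=\sum_{j\in J}w_jC_j(\pi).
\]
The minimum cost is $\OPT(J)$. We write $v(S)$ and $w(S)$ for the total volume and weight of a job set $S$. Jobs of weight zero can be run last without harm, so we assume that all weights are positive.

As in~\cite{MV}, the size of an instance includes the largest encoding length of an oracle answer. An \emph{efficient PTAS} finds a schedule of cost at most $(1+\eps)\OPT(J)$ in time bounded by a function of $\eps$ times a fixed polynomial in this size. In explicit bounds, a \emph{step} is an elementary operation on numbers (including the rounding of one weight) or an oracle call.

\subsection{From completion times to tails}

A \emph{tail} of a schedule is the set of its last $\ell$ jobs, for some $\ell\ge0$. Tails of large volume and small weight make a schedule cheap, regardless of~$f$.

\begin{lemma}\label{lm:tails}
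Let $\pi$ and $\pi'$ be schedules of job sets $J$ and $J'$ with $v(J)=v(J')$ and $w(J)=w(J')$, and let $\rho\ge1$. Suppose that for each tail $S$ of $\pi$ there is a tail $S'$ of $\pi'$ with
\[
 v(S')\ge v(S)\qquad\text{and}\qquad w(S')\le\rho\, w(S).
\]
Then $\cost(\pi')\le\rho\,\cost(\pi)$.
\end{lemma}
\begin{proof}
Let $U(t)=\{j:C_j(\pi)>t\}$, and define $U'(t)$ likewise for $\pi'$. Since $\cost(\pi)=\int_0^\infty w(U(t))\,dt$, and similarly for $\pi'$, it suffices to show that $w(U'(t))\le\rho\,w(U(t))$ for all $t\ge0$. This is clear if $U(t)=J$. Otherwise $S=U(t)$ is a tail of $\pi$, and the last job before it completes by time $t$. Hence $f(v(J'\setminus S'))\le f(v(J\setminus S))\le t$. So $U'(t)\subseteq S'$, and $w(U'(t))\le\rho\,w(S)$.
\end{proof}

\begin{observation}\label{obs:sort}
Rearrange the jobs of one weight, within the positions that they occupy in a schedule, into an order of non-decreasing volume. Then for each $\ell$ the tail of length $\ell$ keeps its weight and does not lose volume. By Lemma~\ref{lm:tails}, the cost does not increase.
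\end{observation}

Indeed, the tail has as many jobs of that weight as before, and it now has the ones of largest volume.

\section{A PTAS for given speeds}

Let $0<\eps<1/2$ and $k=\lceil4/\eps\rceil+1$. We begin by rounding each weight up to the nearest element of
\[
 \Omega=\{m\cdot2^e:\ m,e\in\mathbb{Z},\ k\le m<2k\}.
\]
This multiplies each weight, and thus the cost of each schedule, by a factor between $1$ and $1+1/k$. From now on $J$ denotes the rounded instance.

The set $\Omega$ is the disjoint union of $k$ geometric progressions of ratio $2$. Consequently it is closed under doubling, and for every $x>0$,
\begin{equation}\label{eq:grid}
 |\Omega\cap(x/2,x]|=k\qquad\text{and}\qquad\sum_{a\in\Omega,\ a\le x}a\le2kx.
\end{equation}

\subsection{Dynamic program}

Let $\prec$ be a strict partial order on the jobs. A schedule \emph{respects} $\prec$ if it runs $i$ before $j$ whenever $i\prec j$. A job set $S$ is \emph{closed} if $i\in S$ and $i\prec j$ imply $j\in S$.

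Let $V$ be the total volume. For a closed set $S$, let $T(S)$ be the least value of $\sum_{j\in S}w_jC_j$ when $S$ is run after all other jobs, in an order that respects $\prec$. The first job $j$ of such an order can be any job without a predecessor in $S$, and $S\setminus\{j\}$ is again closed. Thus $T(\emptyset)=0$ and
\begin{equation}\label{eq:dp}
 T(S)=\min\big\{w_j\,f(V-v(S)+v_j)+T(S\setminus\{j\}):\ j\in S\text{ has no predecessor in }S\big\}.
\end{equation}
Backtracking from the set of all jobs gives a cheapest schedule that respects $\prec$.

In general there are exponentially many closed sets. We will merge jobs and then choose $\prec$ so that few closed sets remain.

\subsection{Pairing jobs}

To \emph{pair} two jobs $i$ and $j$ means to replace them by one job of volume $v_i+v_j$ and weight $w_i+w_j$. The new job may be paired again later.

\begin{center}
\begin{minipage}{\textwidth}
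\rule{\textwidth}{0.5pt}\\
\textbf{Algorithm \textsc{Pairing}}\\
\textit{Input:} A job set $J$ with weights in $\Omega$. Initially no job is \emph{final}.\\
Repeat the following \emph{round} until all jobs are final, and return the resulting job set $J'$.
\begin{enumerate}
 \item Let $a$ be the least weight of a non-final job. List the jobs of weight $a$ by non-decreasing volume.
 \item While the list has at least $k+2$ jobs, remove its first two jobs and pair them into a non-final job of weight $2a$.
 \item Declare the jobs left in the list final.
\end{enumerate}
\rule[1ex]{\textwidth}{0.5pt}
\end{minipage}
\end{center}

The value $a$ increases strictly from round to round, so a final job is never touched again. All weights stay in $\Omega$, and $J'$ has \emph{at most $k+1$ jobs of each weight}. Moreover, a round that forms a pair makes at least $k$ jobs final. Fewer than $n$ pairs are formed in total. If the non-final jobs are kept in a heap ordered by weight and then by volume, the algorithm takes $\OO(n\log n)$ steps.

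A schedule of $J'$ can be \emph{unpacked} into a schedule of $J$ by running, in place of each job, the original jobs of which it consists. None of them completes later than the merged job did, so the cost does not increase. In the other direction we lose only a little.

\begin{lemma}\label{lm:pairing}
$\OPT(J')\le\frac{k}{k-1}\,\OPT(J)$.
\end{lemma}
\begin{proof}
Take an optimal schedule $\pi$ of $J$ and update it as the algorithm runs. In the round for weight $a$ we do two things.
\begin{enumerate}
 \item[(a)] Rearrange the jobs of weight $a$, within their positions, into the order of the list from Step~1.
 \item[(b)] For each pair formed, delete its earlier member and put the new job in place of its later member.
\end{enumerate}
After the last round we have a schedule $\pi'$ of $J'$.

Now fix a tail $S$ of $\pi$. We follow a tail $R$ of the current schedule through all updates, starting with $R=S$. In (a), $R$ keeps its length. By Observation~\ref{obs:sort} it keeps its weight and does not lose volume, and its jobs of weight other than $a$ stay the same. In (b), $R$ keeps its jobs that are not being paired, and it receives the new job of every pair whose later member it contained. This is again a tail.

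Consider the effect of (b) on $R$. After (a), the jobs of weight $a$ in $R$ form an end segment of the list. The pairs are disjoint and consist of neighbors in the list. So at most one pair is \emph{split}, meaning that only its later member lies in $R$; every other pair lies inside $R$ or outside $R$. If no pair is split, then (b) changes neither $v(R)$ nor $w(R)$. If a pair is split, then $v(R)$ does not decrease and $w(R)$ grows by exactly $a$. In this case $R$ contains all jobs that become final in this round, because they follow the split pair in the list. There are at least $k$ of them, each of weight $a$. We charge the increase to $k$ of them, so that each pays a $1/k$ fraction of its own weight.

A charged job is final. It is therefore never charged again, and it stays in $R$ until the end. Hence the tail $S'$ of $\pi'$ at which we arrive satisfies
\[
 v(S')\ge v(S)\qquad\text{and}\qquad w(S')\le w(S)+\frac{w(S')}{k}.
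\]
The claim follows from Lemma~\ref{lm:tails} with $\rho=k/(k-1)$.
\end{proof}

\subsection{Compact search space}

In $J'$, the jobs that are much lighter than a given job have negligible weight even when taken together. We can thus afford to run all of them after that job.

\begin{definition}\label{def:order}
Let $L=\lceil\log_2(2k^2(k+1))\rceil$. Number the jobs of $J'$ by non-increasing weight, and jobs of equal weight by non-decreasing volume. Put $i\prec j$ if
\[
 w_j\le2^{-L}w_i,\qquad\text{or}\qquad w_i=w_j\ \text{ and }\ i<j.
\]
\end{definition}

This is a strict partial order, and $i\prec j$ implies $i<j$.

\begin{lemma}\label{lm:order}
Some schedule of $J'$ respects $\prec$ and has cost at most $(1+1/k)\,\OPT(J')$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:sort}, some optimal schedule $\pi$ of $J'$ runs jobs of equal weight in index order. For a non-empty tail $S$ of $\pi$ whose largest job weight is $a$, let
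\[
 S'=S\cup\{j\in J':w_j\le2^{-L}a\},
\]
and let $S'=\emptyset$ if $S=\emptyset$. The set $S'$ is closed: it contains an end segment of each weight class, its largest weight is $a$, and it contains every job of weight at most $2^{-L}a$. Clearly $v(S')\ge v(S)$. Since each weight occurs at most $k+1$ times, \eqref{eq:grid} gives
\[
 w(S')-w(S)\le(k+1)\cdot2k\cdot2^{-L}a\le\frac ak\le\frac{w(S)}k.
\]

As $S$ grows, so does $S'$. The sets $S'$ therefore form a chain from $\emptyset$ to $J'$. Let $\pi'$ be the schedule that has all of them as tails and runs each difference of consecutive sets in index order. If $i\prec j$, then every set of the chain that contains $i$ also contains $j$, and $i<j$; so $\pi'$ runs $i$ before $j$. Lemma~\ref{lm:tails} with $\rho=1+1/k$ bounds the cost of $\pi'$.
\end{proof}

\begin{lemma}\label{lm:count}
There are at most $n(k+2)^{kL}$ non-empty closed subsets of $J'$.
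\end{lemma}
\begin{proof}
Let $a$ be the largest job weight in a non-empty closed set $S$; there are at most $n$ choices for it. The set contains no job of weight above $a$ and every job of weight at most $2^{-L}a$. By~\eqref{eq:grid}, the \emph{window} $(2^{-L}a,a]$ contains $kL$ elements of $\Omega$. For each of them, the jobs of that weight in $S$ form an end segment of their class. This segment is determined by its length, which lies in $\{0,\dots,k+1\}$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Minimizing $\sum_jw_jC_j$ on a machine of given varying speed admits an efficient PTAS, and so does $1||\sum_jw_jf(C_j)$ for any non-decreasing $f\ge0$ given by an oracle. The scheme takes $\OO(n\log n)+2^{\OO(\log^2(1/\eps)/\eps)}\,n$ steps.
\end{theorem}
\begin{proof}
Round the weights, run \textsc{Pairing}, solve~\eqref{eq:dp} for $J'$ with the order of Definition~\ref{def:order}, and unpack the resulting schedule. Losses occur only in the rounding, in Lemma~\ref{lm:pairing}, and in Lemma~\ref{lm:order}. The approximation factor is thus at most
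\[
 \Big(1+\frac1k\Big)\cdot\frac{k}{k-1}\cdot\Big(1+\frac1k\Big)=1+\frac{3k+1}{k(k-1)}\le1+\frac4{k-1}\le1+\eps.
\]

Everything except the dynamic program takes $\OO(n\log n)$ steps. We encode a closed set $S$ by its largest weight and its $kL$ segment lengths, as in Lemma~\ref{lm:count}. The jobs without a predecessor in $S$ are the first jobs of the non-empty segments, so the minimum in~\eqref{eq:dp} has at most $kL$ terms. A window spans at most $kL(k+1)$ consecutively numbered jobs. Hence, once the sums $\sum_{j\ge i}v_j$ are tabulated, $v(S)$ and the encoding of $S\setminus\{j\}$ can be found in $k^{\OO(1)}$ steps. As $L=\OO(\log k)$, the whole table is filled in $n(k+2)^{kL}k^{\OO(1)}=2^{\OO(k\log^2k)}\,n$ steps.

Finally, the oracle is called only on sums of input volumes, and each table entry is a sum of at most $n$ products of a weight and an oracle answer. All numbers therefore have polynomial encoding length, and the scheme is efficient.
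\end{proof}

\section{Conclusion}

Pairing reduces any instance, at a loss of a factor $1+\OO(\eps)$, to one with $\OO(1/\eps^2)$ jobs in each weight range $(x/2,x]$. For such instances a geometric series and the classical dynamic program give an efficient PTAS.

Neither the paired instance nor the order $\prec$ depends on the speed function. Megow and Verschae use the corresponding property of their search space to treat speed-scaling with discrete speeds. We have not revisited their speed-scaling results, and it would be natural to try pairing there as well.

\end{document}
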